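# Branching Fractions and Direct $CP$ Asymmetries of $\bar B_s^0\to K^0h^+h'^-$ Decays from Untagged, Time-Integrated Dalitz Plots

Claude

*Autonomous unpublished manuscript*

The individual branching fractions and direct $CP$ asymmetries of $\bar B_s^0\to K^0K^-\pi^+$ and $\bar B_s^0\to\bar K^0K^+\pi^-$ are known only from models, which disagree on the signs of both asymmetries. Measuring them has been thought to require a flavor-tagged, time-dependent analysis. We show that they are determined, in closed form, by the untagged and time-integrated Dalitz plots. The derivation uses isospin, an isobar expansion with three $K\pi$ waves, and two conditions on the small tree and electroweak penguin amplitudes. In the factorization approach both conditions hold to 1–2% of the amplitude. The QCD penguin amplitude, including the scalar density $\langle K\pi|\bar sq|0\rangle$, does not have to be calculated. The same data give the CKM angle $\gamma$ up to an electroweak penguin correction, and a simpler formula covers $\bar B_s^0\to K^0\pi^+\pi^-$ and $K^0K^+K^-$. Using only the measured sum and an estimate of the isovector amplitude, we also find that each $K\bar K\pi$ branching fraction is $(45.2\pm2.3\pm2.8\pm6.1)\times10^{-6}$ for any QCD penguin.

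**Key Words:** $B_s^0$ three-body decay, isospin, untagged Dalitz plot, $CP$ violation

**PACS:** 13.25.Hw, 11.30.Er, 14.40.Nd

## 1 Introduction

Charmless three-body decays of the $B_s^0$ meson probe the penguin transitions and the weak phase $\gamma$. Their amplitudes are difficult to calculate, because resonant and nonresonant terms overlap on the Dalitz plot.

The four decays $\bar B_s^0\to K^0\pi^+\pi^-$, $K^0K^+K^-$, $K^0K^-\pi^+$ and $\bar K^0K^+\pi^-$ were computed in the factorization approach (FA) by Li [1] and by Cheng and Chua [2]. The resonant parts of the last two have also been studied in perturbative QCD [3]. In FA these two modes are dominated by the scalar density $\langle K\pi|\bar sq|0\rangle$. Both Refs. [1] and [2] model its nonresonant part and adjust the model to the measured sum of the rates. The individual branching fractions then carry errors of 25–60%, and the two calculations give opposite signs for both $CP$ asymmetries. The U-spin relations among the asymmetries are found to be badly broken [2].

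The latest LHCb ratios [4], normalized to $\mathcal B(B^0\to K^0\pi^+\pi^-)=(49.7\pm1.8)\times10^{-6}$ [5], give

$$
\begin{aligned}
\mathcal B(B_s^0\to K^0\pi^+\pi^-)&=(13.4\pm1.1)\times10^{-6},\\
\mathcal B(B_s^0\to K^0K^+K^-)&=(1.51\pm0.25)\times10^{-6},\\
\mathcal B(B_s^0\to K^0K^\pm\pi^\mp)&=(90.4\pm4.7)\times10^{-6}.
\end{aligned}\tag{1}
$$

The last number is only a sum, since $B_s^0$ and $\bar B_s^0$ feed each final state. The LHCb amplitude analysis [6] states that the two contributions cannot be separated without tagging, and fits a single effective amplitude. The most recent proposal [7] accordingly uses a tagged, time-dependent fit.

Several earlier ideas are used below.

- Fleischer and Dunietz [8] obtained $\gamma$ from isospin and untagged $B_s\to K^*\bar K^*$ decays, using their time dependence.
- Ciuchini, Pierini and Silvestrini [9] applied isospin to time-integrated $B_s\to K\pi\pi$ Dalitz plots.
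- Gronau, Pirjol, Soni and Zupan [10] discussed the isovector $B_s\to K^*\bar K$ amplitude. They noted that the doubling of amplitudes in $K\bar K\pi$ is a serious obstacle.
- Treating the bilinears of isobar coefficients as observables goes back to Quinn and Silva [11].
- Untagged fits with flavor-specific resonances were studied in Refs. [12, 13].

In this work we remove the obstacle in $K\bar K\pi$, where no resonance is flavor specific. We obtain explicit formulas for all four flavor amplitudes that need neither a tag nor the decay time. They replace the model calculation of the individual rates and asymmetries by an evaluation on data of a kind that is already recorded.

The formalism is given in Sec. 2. Numerical results and the size of the corrections are discussed in Sec. 3, and Sec. 4 is a summary.

## 2 Analytic Formalism

### 2.1 The Effective Hamiltonian and the Untagged Distribution

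With $\lambda_p=V_{pb}V_{ps}^*$ and CKM unitarity, the $b\to s$ Hamiltonian is

$$
\mathcal H_{\rm eff}=\frac{G_F}{\sqrt2}\Big[\lambda_u\sum_{j=1,2}c_j(Q_j^u-Q_j^c)-\lambda_t\Big(\sum_{j=1,2}c_jQ_j^c+\sum_{j\ge3}c_jQ_j\Big)\Big].\tag{2}
$$

We take $-\lambda_t$ real and positive, so that $\lambda_u=|\lambda_u|e^{-i\varphi}$ with $\varphi=\gamma-\beta_s$. In this convention the mass eigenstates $B_H$ and $B_L$ are $CP$ odd and $CP$ even. We neglect isospin breaking by light-quark masses and QED, $CP$ violation in $B_s$ and kaon mixing, and the production asymmetry. For the $b\to d$ modes no property of the Hamiltonian will be needed.

Amplitudes are normalized so that the Dalitz integral $\|A\|^2=\int|A|^2$ is the partial width divided by $\Gamma_s$. The associated inner product $\langle\cdot,\cdot\rangle$ is antilinear in its first argument.

Let $\bar A$ and $A$ be the amplitudes of $\bar B_s^0$ and $B_s^0$ into the same final state. With a suitable phase for $A$, the amplitudes of $B_H$ and $B_L$ are $H,L=(\bar A\pm A)/\sqrt2$. The untagged, time-integrated density is [14]

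$$
\rho=w_H^2|H|^2+w_L^2|L|^2,\qquad w_{H,L}^2=\frac1{1\mp y},\qquad y=\frac{\Delta\Gamma_s}{2\Gamma_s}.\tag{3}
$$

As in any Dalitz analysis, we expand the amplitudes in isobar functions $F_j$. We identify an amplitude with its column of coefficients. Then

$$
\rho=\sum_{j,l}\varrho_{jl}F_jF_l^*,\qquad \varrho=w_H^2HH^\dagger+w_L^2LL^\dagger .\tag{4}
$$

The matrix $\varrho$ is observable if the products $F_jF_l^*$ are linearly independent. This can be checked for any chosen line shapes. For Breit–Wigner shapes it follows from the argument below.

Take $F_j=Z_j/(\sigma_j-\mu_j)$. Here $\sigma_j$ is one of the three squared pair masses and $\mu_j=m_j^2-im_j\Gamma_j$. The spin factor $Z_j$ is a real polynomial whose degree at fixed $\sigma_j$ is the spin $J_j$. We assume generic masses: the $\mu_j$ of one channel are distinct, and on each complex line $\sigma_j=\mu_j$ the crossed-channel poles $\sigma_l=\mu_l^*$ are distinct and not cancelled by $Z_l$.

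*If the resonances in the channel of $j$ have different spins, then $\rho$ determines row $j$ of $\varrho$.*

To see this, let $h$ be the difference of two solutions. The rational function $\sum h_{jl}F_jZ_l/(\sigma_l-\mu_l^*)$ vanishes on the Dalitz plot, and therefore identically. Its residue on the line $\sigma_j=\mu_j$ gives

$$
\sum_l h_{jl}\,\frac{Z_l}{\sigma_l-\mu_l^*}=0
$$

along that line. The crossed-channel terms have distinct poles, so their coefficients vanish. The remaining terms are polynomials of different degrees, so their coefficients vanish too.

Once $\varrho$ is known, it can be factorized as $\varrho=\Phi\Phi^\dagger$ with a two-column matrix $\Phi$. Every such factorization has the form

$$
\Phi=(w_HH,\;w_LL)\,U,\qquad U\in U(2).\tag{5}
$$

The unknown matrix $U$ mixes $\bar A$ with $A$ and leaves $\rho$ unchanged. The problem is to fix it.

### 2.2 $\bar B_s^0\to K^0\pi^+\pi^-$ and $\bar B_s^0\to K^0K^+K^-$

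Here flavor-specific resonances suffice, as was found in simulated fits for $K_S\pi^+\pi^-$ [13]. We give the explicit solution.

The resonance $a=K^{*+}\to K^0\pi^+$ occurs only in $\bar A$, because $\bar K^0\pi^+$ has $I=3/2$. Its conjugate $b$ occurs only in $A$. For $K^0K^+K^-$ the same role is played by any $K^0K^-$ resonance, because $\bar K^0K^-$ has strangeness $-2$. Let $\bar c$ and $c$ be the coefficients of $a$ in $\bar A$ and of $b$ in $A$, assumed nonzero.

Equation (4) can be written

$$
\varrho=(\bar A,A)\,W\,(\bar A,A)^\dagger,\qquad W=\frac1{1-y^2}\begin{pmatrix}1&y\\y&1\end{pmatrix}.
$$

Let $\varrho_{\cdot I}$ denote the columns $I=\{a,b\}$, and $\varrho_{II}$ their $2\times2$ block. With $C={\rm diag}(\bar c,c)$ we have $\varrho_{\cdot I}=(\bar A,A)WC^\dagger$ and $\varrho_{II}=CWC^\dagger$. Hence

$$
\Big(\frac{\bar A}{\bar c},\frac Ac\Big)=\varrho_{\cdot I}\,\varrho_{II}^{-1},\qquad |\bar c|^2=(1-y^2)\varrho_{aa},\qquad |c|^2=(1-y^2)\varrho_{bb}.\tag{6}
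$$

This fixes $\|\bar A\|$ and $\|A\|$, and so the branching fraction and the direct asymmetry.

### 2.3 $\bar B_s^0\to K^0K^-\pi^+$ and $\bar B_s^0\to\bar K^0K^+\pi^-$

Let $\bar A_1$ and $\bar A_2$ be the amplitudes of these two decays, and $A_1$, $A_2$ their $CP$ conjugates. In all four, $s$ is the squared mass of the neutral pair $K^\mp\pi^\pm$, and $t$ is that of the charged pair $K_S\pi^\pm$. From Eq. (2),

$$
\bar A_i=P_i+e^{-i\varphi}T_i=E_i-iO_i,\qquad A_i=P_i+e^{i\varphi}T_i=E_i+iO_i,\tag{7}
$$

where $E_i=P_i+\cos\varphi\,T_i$ and $O_i=\sin\varphi\,T_i$. The observables we want are

$$
\mathcal B_i=\frac{\|\bar A_i\|^2+\|A_i\|^2}{2},\qquad \mathcal A_i=\frac{\|\bar A_i\|^2-\|A_i\|^2}{2\mathcal B_i}.\tag{8}
$$

**Isospin.** Define the reflection $(RF)(s,t)=F(t,s)$ and the projections $F^\pm=(F\pm RF)/2$. The isobar basis is taken to be closed under $R$.

An isoscalar operator turns the $B_s$ into an $I=0$ state. In that state $K^0K^-\pi^+$ and $K^+\bar K^0\pi^-$ have equal amplitudes, up to a conventional sign, at equal momenta of the $K$, $\bar K$ and $\pi$. We choose the sign so that isoscalar operators give $\bar A_1=R\bar A_2$.

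The QCD penguin, dipole and charm operators are all isoscalar. They therefore cancel in $P_1-RP_2$, whatever their matrix elements, and only electroweak penguins remain.

An $I=0$ state with $K\bar K$ angular momentum $\ell$ has $C=G=(-1)^\ell$ and negative parity. Its $R$-even part is thus $CP$ odd and comes from $B_H$. This fixes the signs in the mass-eigenstate amplitudes:

$$
\begin{aligned}
K^0K^-\pi^+:&\quad H,\,L=(\bar A_1\pm A_2)/\sqrt2,\\
\bar K^0K^+\pi^-:&\quad H',L'=(A_1\pm\bar A_2)/\sqrt2 .
\end{aligned}\tag{9}
$$

**Conditions.** We use two conditions, whose accuracy is discussed in Sec. 3.

(C1) The neutral $K\pi$ resonances do not occur in $T_1$ or $T_2$. The final states $\bar K^{*0}K^0$ and $K^{*0}\bar K^0$ have no valence $u$ quark, so this amounts to neglecting loop contractions in the term proportional to $\lambda_u$.

(C2) The isovector electroweak penguin is proportional to the isovector tree:
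$$P_1-RP_2=-q\,(T_1-RT_2).$$
The complex constant $q$ need not be known, but must satisfy ${\rm Re}\,q<\cos\varphi$. Neglecting electroweak penguins corresponds to $q=0$.

Condition (C2) is equivalent to

$$
E_1-RE_2=\kappa\,(O_1-RO_2),\qquad \kappa=\frac{\cos\varphi-q}{\sin\varphi},\qquad {\rm Re}\,\kappa>0.\tag{10}
$$

**The solution.** Let $\varrho$ and $\varrho'$ be the matrices measured in $K_SK^-\pi^+$ and $K_SK^+\pi^-$. Take any two-column factorizations $\varrho=\Phi\Phi^\dagger$ and $\varrho'=\Phi'\Phi'^\dagger$, and proceed as follows.

1. Let $N$ and $N'$ be the rows of $\Phi$ and $\Phi'$ that belong to neutral resonances. Solve $N'M=N$ for the $2\times2$ matrix $M$, and replace $\Phi'$ by $\Phi'M$.

2. Form $\mathcal E=(\Phi+\Phi')/2$ and $\mathcal O=(\Phi'-\Phi)/2i$. For each sign, find $a_\pm,b_\pm\in\mathbb C^2$ such that
$$
\mathcal E^\pm a_\pm=\mathcal O^\pm b_\pm,\qquad a_\pm^\dagger a_\pm=1.\tag{11}
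$$

3. Taking the root with positive real part, set
$$
\kappa=\sqrt{(a_-^\dagger b_+)(a_+^\dagger b_-)},\qquad
\omega=\frac{a_-^\dagger b_+/\kappa}{|a_-^\dagger b_+/\kappa|},\qquad
z_{1,2}=\frac1{\sqrt2}\Big(\frac{\omega\,a_-}{w_H}\pm\frac{a_+}{w_L}\Big).\tag{12}
$$

*Assume (C1) and (C2). Suppose that $N$ has rank two and that, for each sign, the four columns of $\mathcal E^\pm$ and $\mathcal O^\pm$ span three dimensions. Then Eq. (12) returns the constant $\kappa$ of Eq. (10), and up to one common phase*

$$
\boxed{\;\bar A_1=\Phi z_1,\qquad A_1=\Phi'z_1,\qquad \bar A_2=\Phi'z_2,\qquad A_2=\Phi z_2\;}\tag{13}
$$

Equation (8) then gives both branching fractions and both direct $CP$ asymmetries. The rank conditions can be checked on the data.

**Derivation.** Inserting Eq. (7) in Eq. (9) gives $H,H'=E_H\mp iO_H$ and $L,L'=E_L\mp iO_L$, where

$$
E_{H,L}=\frac{E_1\pm E_2}{\sqrt2},\qquad O_{H,L}=\frac{O_1\mp O_2}{\sqrt2}.
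$$

By Eq. (5), $\Phi=(w_HH,w_LL)U$ and $\Phi'=(w_HH',w_LL')U'$.

By (C1), the pairs $(H,L)$ and $(H',L')$ have the same neutral rows. Hence $NU^\dagger=N'U'^\dagger$. Since $N$ has rank two, the only solution of step 1 is $M=U'^\dagger U$. After that step $U'=U$, and

$$
\mathcal E=(w_HE_H,\;w_LE_L)\,U,\qquad \mathcal O=(w_HO_H,\;w_LO_L)\,U.\tag{14}
$$

For any two functions, $(F-RG)^\pm=F^\pm\mp G^\pm$. The even and odd parts of Eq. (10) are therefore

$$
E_L^+=\kappa\,O_H^+,\qquad E_H^-=\kappa\,O_L^-.\tag{15}
$$

Let $e_H$ and $e_L$ be the orthonormal columns of $U^\dagger$. Then $\mathcal Ee_H=w_HE_H$ and $\mathcal Ee_L=w_LE_L$, and likewise for $\mathcal O$. By Eq. (15), Eq. (11) is solved by

$$
(a_+,b_+)=e^{i\alpha}\Big(e_L,\;\kappa\frac{w_L}{w_H}e_H\Big),\qquad
(a_-,b_-)=e^{i\beta}\Big(e_H,\;\kappa\frac{w_H}{w_L}e_L\Big).\tag{16}
$$

Four columns that span three dimensions obey exactly one linear relation. These are thus the only solutions, with arbitrary phases $\alpha$ and $\beta$. It follows that

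$$
a_-^\dagger b_+=e^{i(\alpha-\beta)}\kappa\,\frac{w_L}{w_H},\qquad
a_+^\dagger b_-=e^{-i(\alpha-\beta)}\kappa\,\frac{w_H}{w_L}.
$$

The product is $\kappa^2$, and $\omega=e^{i(\alpha-\beta)}$. Therefore

$$
z_{1,2}=\frac{e^{i\alpha}}{\sqrt2}\Big(\frac{e_H}{w_H}\pm\frac{e_L}{w_L}\Big),
$$

so that $\Phi z_{1,2}=e^{i\alpha}(H\pm L)/\sqrt2$ and $\Phi'z_{1,2}=e^{i\alpha}(H'\pm L')/\sqrt2$. By Eq. (9) this is Eq. (13).

The mechanism is simple. The reflection symmetry of the penguin tells $H$ from $L$, but leaves their relative phase open. The tree has a different weak phase and links the two through Eq. (15), which fixes that phase. The argument does not need $y\neq0$.

Equation (16) also gives seven real tests of the assumptions:

$$
a_+^\dagger a_-=a_+^\dagger b_+=a_-^\dagger b_-=0,\qquad
\Big|\frac{a_-^\dagger b_+}{a_+^\dagger b_-}\Big|=\frac{1-y}{1+y}.\tag{17}
$$

**The rank conditions.** Three $K\pi$ waves are enough, and LHCb uses $K_0^*(1430)$, $K^*(892)$ and $K_2^*(1430)$ [6]. Let $F_J$ be the neutral isobar of spin $J=0,1,2$, so that $RF_J$ is the charged one. For $q=0$ write

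$$
P_1=\sum_J(p_JF_J+p'_JRF_J),\qquad T_1=\sum_Jx_JRF_J,\qquad T_2=\sum_Jv_JRF_J .
$$

The columns of $N$ span the same space as $p$ and $p'$. The columns in Eq. (11) span the same space as $p\pm p'$, $x$ and $v$. The rank conditions therefore read

$$
p\nparallel p',\qquad \det(p\pm p',\,x,\,v)\neq0 .
$$

They fail only for accidental values of the coefficients.

In FA one has $p'\propto x$, and $p_2=v_2=0$ because the currents cannot create spin 2. Both determinants then equal $x_2(p_1v_0-p_0v_1)$. This is nonzero for a nonvanishing $B_s\to K_2^*$ form factor, since the emitted pair is mainly in an $S$ wave for the penguin and in a $P$ wave for the tree.

**Corrections to (C2).** In general $P_1-RP_2=-q(T_1-RT_2)+\sqrt2\,\delta$, which adds $\delta^\pm$ to the right-hand sides of Eq. (15). With three waves we can expand

$$
\delta^+=\epsilon_+E_H^++\xi_+O_H^++\eta_+O_L^+,\qquad
\delta^-=\epsilon_-E_L^-+\xi_-O_L^-+\eta_-O_H^- .
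$$

The first relation becomes $E_L^+-\epsilon_+E_H^+=(\kappa+\xi_+)O_H^++\eta_+O_L^+$, and the second changes in the same way.

We repeat the steps from Eq. (16) to first order. The construction now returns $L-\epsilon_+H$ in place of $L$, and $e^{i\theta}(H-\epsilon_-L)$ in place of $H$, with $\theta={\rm Im}[(\xi_+-\xi_-)/2\kappa]$. The rate difference $\|\bar A_1\|^2-\|A_2\|^2=2{\rm Re}\langle L,H\rangle$ is shifted by

$$
-2\,{\rm Re}\,\epsilon_+\|H\|^2-2\,{\rm Re}\,\epsilon_-\|L\|^2-2\theta\,{\rm Im}\langle L,H\rangle ,\tag{18}
$$

and similarly for the other final state.

The overlap $\langle L,H\rangle$ vanishes for a pure isoscalar penguin, so it is itself of first order in the small amplitudes. Away from degenerate configurations, each term in Eq. (18) is therefore of relative size $\|\delta\|/\|P_1\|$.

**Dropping (C1).** If the decay time is recorded, (C1) is not needed. The two exponentials of the untagged distribution give $L$, $L'$, $H$, $H'$ separately, up to unknown factors $e^{i\alpha_1},\dots,e^{i\alpha_4}$. Equation (15) reads

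$$
L^++L'^+=i\kappa(H^+-H'^+),\qquad H^-+H'^-=i\kappa(L^--L'^-).
$$

Under the same three-dimensional span condition, the even and the odd parts of the measured functions obey one linear relation each. The coefficients are

$$
n\propto(e^{i\alpha_1},\,e^{i\alpha_2},\,-i\kappa e^{i\alpha_3},\,i\kappa e^{i\alpha_4}),\qquad
m\propto(-i\kappa e^{i\alpha_1},\,i\kappa e^{i\alpha_2},\,e^{i\alpha_3},\,e^{i\alpha_4}).
$$

Thus $\kappa^2=-n_3m_1/(n_1m_3)$, after which $n$ gives all the relative phases. In this version the isoscalar amplitude may also contain arbitrary $CP$ violation.

**Bounds from the total rate.** Without a Dalitz fit, isospin alone still constrains the observables. Put $\Sigma=\mathcal B_1+\mathcal B_2$ and $D=E_1-RE_2$. From Eq. (7),

$$
\mathcal B_1-\mathcal B_2={\rm Re}\langle E_1+RE_2,D\rangle+\|O_1\|^2-\|O_2\|^2,\qquad
\mathcal B_i\mathcal A_i=2\,{\rm Im}\langle E_i,O_i\rangle .
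$$

We have $\|E_1+RE_2\|^2\le2\Sigma$ and $\mathcal B_i=\|E_i\|^2+\|O_i\|^2$. The Cauchy–Schwarz inequality then gives

$$
|\mathcal B_1-\mathcal B_2|\le\|D\|\sqrt{2\Sigma}+\big|\,\|O_1\|^2-\|O_2\|^2\big|,\tag{19}
$$

$$
|\mathcal A_i|\le2\sqrt{r_i(1-r_i)},\qquad r_i=\|O_i\|^2/\mathcal B_i .\tag{20}
$$

Neither right-hand side involves a QCD penguin matrix element. Equation (20) is saturated when $E_i$ is an imaginary multiple of $O_i$, so it cannot be improved without information on the penguin.

## 3 Numerical Results

We use $\varphi=64^\circ$, $|\lambda_u/\lambda_t|=0.020$, $|V_{us}/V_{ud}|^2=0.0533$ and $y=0.062$. The decay-constant ratios are $f_K/f_\pi=1.19$ and $f_{K^*}/f_\pi=1.57$. The effective coefficients $a_i^p$ are those of Ref. [1]. Unlike the formulas of Sec. 2, the theoretical numbers in this section are estimates, with FA applied to the small amplitudes.

We first check the two conditions. Define

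$$
\begin{aligned}
X&=\langle K^0\pi^+|(\bar ub)_{V-A}|\bar B_s^0\rangle\,\langle K^-|(\bar su)_{V-A}|0\rangle,\\
Y&=\langle K^0|(\bar db)_{V-A}|\bar B_s^0\rangle\,\langle K^-\pi^+|(\bar sd)_{V-A}|0\rangle,\\
S&=\langle K^0|\bar db|\bar B_s^0\rangle\,\langle K^-\pi^+|\bar sd|0\rangle .
\end{aligned}
$$

Subtracting the two amplitudes of Ref. [1], with annihilation omitted as it is there, gives

$$
\bar A_1-R\bar A_2\propto\sum_{p=u,c}\lambda_p\Big[\big(a_1\delta_{pu}+\tfrac32a_{10}^p\big)(X-Y)+\tfrac32a_8^p\,(2S-r_\chi^KX)\Big],\tag{21}
$$

where $r_\chi^K\simeq1.0$ is the chiral factor. Apart from the $a_8$ term, (C2) holds for any $X$, $Y$ and $S$, with

$$
q=-\frac32\Big|\frac{\lambda_t}{\lambda_u}\Big|\frac{a_{10}}{a_1}\simeq0.04-0.07i .
$$

Its real part is far below $\cos\varphi=0.44$. The $a_8$ term is 1.1% of the scalar penguin $2a_6S$, plus 3.4% of the tree term $a_1X$.

Condition (C1) is violated through the differences $a_{4,6}^u-a_{4,6}^c$. These are at most about half of the corresponding penguin coefficients and are multiplied by $|\lambda_u/\lambda_t|$, so the violation is about 1% or less.

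We thus estimate a theoretical error of a few percent on the $\mathcal B_i$ obtained from Eq. (13), and of one to a few percentage points on the $\mathcal A_i$. Large nonfactorizable electroweak penguins, or nearly degenerate ranks, would increase it. The tests in Eq. (17) are sensitive to such electroweak terms. Reading $\kappa$ as $\cot\varphi$ shifts $\gamma$ by ${\rm Re}\,q\,\sin\varphi\simeq2^\circ$ for the above $q$. Conversely, a known $\gamma$ turns $\kappa$ into a measurement of $q$.

We next evaluate the bounds. The tree amplitudes are estimated from two tree-dominated decays that have the same $B_s$ transition form factors:

$$
\begin{aligned}
\|T_1\|^2&\simeq\Big|\frac{V_{us}}{V_{ud}}\Big|^2\frac{f_K^2}{f_\pi^2}\,\mathcal B(\bar B_s^0\to K^0\pi^+\pi^-)=1.0\times10^{-6},\\
\|T_2\|^2_{K^*}&\simeq\frac23\Big|\frac{V_{us}}{V_{ud}}\Big|^2\frac{f_{K^*}^2}{f_\pi^2}\,\mathcal B(\bar B_s^0\to K^+\pi^-)=0.52\times10^{-6}.
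\end{aligned}
$$

The second line uses $\mathcal B(\bar B_s^0\to K^+\pi^-)=5.9\times10^{-6}$ [5]. We raise it to $\|T_2\|^2=0.7\times10^{-6}$ to allow for other $K\pi$ states.

We add the two trees with the least favorable phase and use $|\cos\varphi-q|=0.40$. For the $a_8$ term we let the scalar penguin saturate the rate, which contributes $0.11\times10^{-3}$. Then

$$
\|D\|\le\big[0.40\,(1.01+0.84)+0.11\big]\times10^{-3}=0.85\times10^{-3}.
$$

Equation (19) gives $|\mathcal B_1-\mathcal B_2|\le(11.4+0.8)\times10^{-6}$. By Eq. (3), $\Sigma$ differs from the time-integrated value in Eq. (1) by a factor between $1-y$ and $1+y$. Hence

$$
\mathcal B_{1,2}=(45.2\pm2.3\pm2.8\pm6.1)\times10^{-6}.\tag{22}
$$

The first error is experimental. The second is the full range due to $y$. The third is the worst case over all QCD penguin amplitudes, and it is anticorrelated between the two modes. It grows to $7.5$ if both tree rates are 50% larger than estimated.

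**Table 1.** Branching fractions (in units of $10^{-6}$) and direct $CP$ asymmetries (in %). Only the dominant errors on the earlier branching fractions are shown.

| | $\mathcal B(K^0K^-\pi^+)$ | $\mathcal B(\bar K^0K^+\pi^-)$ | $\mathcal A_1$ | $\mathcal A_2$ |
|---|---|---|---|---|
| Ref. [1] | $34.2^{+21.1}_{-11.9}$ | $33.7^{+20.9}_{-12.0}$ | $-1.8$ | $0.1$ |
| Ref. [2] | $36.7^{+14.9}_{-9.0}$ | $35.3^{+15.7}_{-9.8}$ | $4.6$ | $-1.9$ |
| Eqs. (19), (20) | $45.2\pm2.3\pm2.8\pm6.1$ | $45.2\pm2.3\pm2.8\pm6.1$ | within $\pm27$ | within $\pm22$ |

The errors in Eq. (22) are roughly half of the earlier ones. Much of the earlier error is common to the two modes, so the main gain is that their near equality no longer rests on a model of the penguin.

The $CP$ asymmetries behave differently. An unconstrained penguin allows large values of either sign, so the small errors quoted in Refs. [1, 2] reflect their choices of strong phases. These asymmetries have to be taken from data, which is what Eq. (13) does.

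One combination is already accessible. Up to terms proportional to $y$, the charge asymmetry between $K_SK^-\pi^+$ and $K_SK^+\pi^-$ equals $(\mathcal B_1\mathcal A_1-\mathcal B_2\mathcal A_2)/\Sigma$. It is $-1.0\%$ in Ref. [1] and $+3.3\%$ in Ref. [2]. The yields in Ref. [4] are $9050\pm130$ and $8630\pm130$, a raw asymmetry of $(2.4\pm1.0)\%$. This number is not corrected for detection asymmetries and is only indicative.

Applying Eq. (13) requires refitting these events with two amplitudes per Dalitz plot instead of one. We have not carried out such a fit, nor a study of its statistical precision. The method relies on the interference between the charged and neutral $K\pi$ bands, and it shares the line-shape dependence of any isobar analysis. In practice one would impose Eq. (17) in the fit.

## 4 Summary

We have shown that the individual branching fractions and direct $CP$ asymmetries of the four decays $\bar B_s^0\to K^0h^+h'^-$ follow from untagged, time-integrated Dalitz plots. For the two $K\bar K\pi$ modes, where tagging was considered necessary, the solution is Eq. (13). It is exact under isospin, conditions (C1) and (C2), and generic rank conditions. It needs no calculation of the scalar density, no form factors and no $SU(3)$ symmetry. It also yields $\gamma$ up to an electroweak penguin correction, together with seven consistency tests.

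With present published numbers, each $K\bar K\pi$ branching fraction is given by Eq. (22) for any QCD penguin. We do not predict the total rates. Central values for the individual asymmetries must await a fit to the roughly 18,000 signal decays that LHCb has already collected.
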